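# Information Spreading without Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the flooding time of $n$ mobile nodes that perform independent stationary lazy random walks on a graph and exchange information when they meet. Previous bounds for general graphs are at least as large as the mixing time or the meeting time. We show that neither is needed.

On every bounded-degree graph with $N$ points and diameter $D$, at any constant density of nodes, the flooding time is at most $D\,e^{O(\sqrt{\log N})}$. This is optimal: on some bounded-degree trees it is $D\,e^{\Omega(\sqrt{\log N})}$. For every $n\le N$, the flooding time is at most $N^{o(1)}(N/n)\sqrt{T_{\rm mix}}$, essentially the square root of the bound of Clementi, Silvestri and Trevisan. On every bounded-degree vertex-transitive graph it equals $N/n+D\sqrt{N/n}+D^2/n$, up to a factor $N^{o(1)}$. All the upper bounds follow from one theorem about reversible Markov chains.

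**Keywords:** Dynamic Graphs, Flooding Time, Random Walks, Electrical Networks.

# 1 Introduction

In the *random walk model*, $n$ nodes move independently over a mobility graph $H$, whose $N$ vertices are called *points*. Two nodes are connected while they occupy the same point. In the *flooding* process, one node starts with a message, and every informed node passes it to all the nodes it meets. This is a basic model both of opportunistic networks and of infection in a moving population.

Two general bounds on the flooding time are known. Dimitriou, Nikoletseas and Spirakis [5] bound it by $O(\log n)$ times the meeting time of two walks. Clementi, Silvestri and Trevisan [3] give a method for Markovian dynamic graphs which, for bounded-degree $H$, yields

$$O\!\left(T_{\rm mix}\left(N/n+1\right)^2\log^3 n\right).\tag{1}$$

Their analysis lets the process return to equilibrium between consecutive transmissions, and they pose the problem of removing the resulting dependence on the mixing time.

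The loss can be very large. If $H$ consists of two expanders joined by an edge, both bounds are $\Omega(N)$, while the diameter is $O(\log N)$. The natural question is whether, at constant density, flooding takes about as long as the diameter on *every* bounded-degree graph.

The obstacle is that points have no memory. A node that brings the message to a point may leave before anyone else arrives. If the walk has a drift, as it does on a tree, that node and all the nodes it informs are carried away. Thus it is not even clear that the message soon returns to the point where it started.

## Our Work

- *Reversible Mobility Models.* We bound the flooding time for any lazy reversible chain (Theorem 1). The bound uses a local time scale $\ell$, within which every point is visited by many nodes. Call two points adjacent if a walk goes from one to the other within $\ell$ steps with at least inverse-polynomial probability. Up to a subpolynomial factor, the message crosses each such adjacency in time $\ell$, even when no single node is likely to do so.

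- *Arbitrary Graphs.* For any connected graph with $m\ge n$ edges and diameter $D$, the flooding time is with high probability at most
$$e^{O(\sqrt{\log m})}\cdot\min\left\{\left(\frac mn\right)^2D,\ \ \frac mn\sqrt{T_{\rm rel}}\right\},\tag{2}$$
where $T_{\rm rel}=O(T_{\rm mix})$ is the relaxation time (Corollary 3). For bounded degree, the first term answers the question above, and the second is essentially the square root of (1).

- *Tight Bounds.* We determine the flooding time up to a factor $N^{o(1)}$ in three settings of bounded degree: all graphs at constant density, all graphs of subpolynomial effective resistance for every $n\le N$, and all vertex-transitive graphs for every $n\le N$ (Theorem 4).

- *The Subpolynomial Factor.* The factor $e^{O(\sqrt{\log m})}$ in the diameter bound is best possible, apart from the constant in the exponent (Theorem 5).

**Previous Works.** Sharp results have relied on special geometry. Kesten and Sidoravicius [12] proved that the infection spreads at linear speed on $\mathbb Z^d$. Related results hold for elliptic conductances [9] and for some fractals [6]. The flooding time is known up to polylogarithmic factors on grids [13, 19], and precisely on random regular graphs with few nodes [4]. Theorem 4 recovers the polynomial orders of the grid results on tori, but not their polylogarithmic precision.

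Giakkoupis, Mallmann-Trenn and Saribekyan [7] compare our process, which they call *meet-exchange*, with *visit-exchange*, in which points also store the message. For visit-exchange, Giakkoupis, Saribekyan and Sauerwald [8] obtain a bound nearly linear in the diameter on sparse regular graphs. We know of no earlier bound of this kind, for general graphs, without storage.

The order $e^{\Theta(\sqrt{\log N})}$ first appeared in the frog model, where uninformed nodes do not move. For low density on a complete tree, the upper bound is due to Hermon [10] and the lower bound to Hoffman, Johnson and Junge [11]. Their results suggested the example in Theorem 5. Other borrowed ideas are credited where they are used.

**Paper Organization.** Section 2 defines the model. Section 3 states the main theorem, and Section 4 applies it to random walks on graphs. Section 5 lists open questions. All proofs are in the appendix.

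# 2 Preliminaries

Let $P$ be an irreducible Markov chain on a finite set $V$ of at least two points. We assume that $P$ is *reversible* with respect to its stationary distribution $\pi$, and *lazy*, that is, $P(x,x)\ge1/2$. Its mobility graph $H$ joins $x\ne y$ when $P(x,y)>0$. We write $D$ for the diameter of $H$ and $T_{\rm rel}$ for the inverse of the spectral gap.

There are $n\ge2$ nodes. Their trajectories $(X^a_t)_{t\geq 0}$, for $a\in[n]$, are independent copies of the chain, each started from $\pi$. Nodes at the same point are connected. In the terminology of [3], this is a node-Markovian evolving graph, or *node-MEG*. Our upper bounds remain valid if further connections are added.

Flooding from a source $u$ is defined by $I_0=\{u\}$ and

$$I_t=I_{t-1}\cup\{b : X^b_t=X^a_t\text{ for some }a\in I_{t-1}\}.$$

The *flooding time* $F$ is the maximum, over $u$, of the first time at which $I_t=[n]$. For $t\ge1$, nodes at the same point are either all informed or all uninformed. So the message follows any chain of meetings at nondecreasing positive times.

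Let $m\ge n$ be an integer such that

$$\pi(x)P(x,y)\ge\frac1{4m}\qquad\text{for every edge }xy\text{ of }H.$$

Then $\pi(x)\ge1/(2m)$ and $|V|\le2m$. For the lazy simple random walk on a graph $(V,E)$, we take $m=\max\{|E|,n\}$. Throughout, $m$ is larger than a suitable absolute constant. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $m^{-\omega(1)}$. We take union bounds over polynomially many such events without comment. We set

$$K=\left\lceil e^{\sqrt{\ln m}}\right\rceil,\qquad \Lambda=K^{200},$$

and make no attempt to optimize constants.

# 3 Flooding in Reversible Node-MEGs

Define the nonincreasing sequences

$$p_t=\max_{x,y}\frac{P^t(x,y)}{\pi(y)},\qquad \bar p_t=\frac1{t+1}\sum_{s=0}^tp_s .$$

The *local time scale* $\ell$ is the least integer such that

$$\ell\ge\frac{\Lambda m}{n}\qquad\text{and}\qquad \bar p_\ell\le1+\frac n\Lambda .\tag{3}$$

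For $t\ge1$, let $H_t$ be the graph on $V$ that joins $x\neq y$ if $\pi(x)P^s(x,y)\ge m^{-30}$ for some $s\le t$. Let $D_t$ be its diameter.

**Theorem 1 (Flooding Time)** *With overwhelming probability, $F\le\Lambda\,\ell\,D_\ell$.*

The quantity $D_\ell$ is easy to estimate.

**Fact 2** *We have $D_\ell\le D$ and $D_\ell=O\big((1+\sqrt{T_{\rm rel}/\ell}\,)\log m\big)$.*

The proof of Theorem 1 has three steps.

1. We find regions, called *mailboxes*, in which the passing nodes collectively store the message. Every walk soon reaches one.
2. We show that any two mailboxes that are reached from a common point with inverse-polynomial probability are joined by $e^{O(\sqrt{\log m})}$ trips of nodes between mailboxes. This is the main step.
3. We concatenate these routes along a shortest path of $H_\ell$.

# 4 Flooding in the Random Walk Model

In this section, $P$ is the lazy simple random walk on a connected graph with $N$ points.

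**Corollary 3** *For every graph and every $n\geq 2$, the flooding time is w.o.p. bounded by (2), with $m=\max\{|E|,n\}$.*

Some assumption on the initial positions is necessary. On a path, with one node at one end and $N-1$ nodes at the other, flooding takes time $N^{2-o(1)}$.

We write $F\approx f$ if $N^{-o(1)}f\le F\le N^{o(1)}f$ with probability $1-o(1)$, as $N\to\infty$.

**Theorem 4 (Tight Bounds)** *Let $H$ have bounded degree and let $2\le n\le N$.*

*(a) If $n\ge N^{1-o(1)}$, then $F\approx D$.*

*(b) If all effective resistances in $H$, with unit resistors on the edges, are at most $N^{o(1)}$, then $F\approx (N/n)\,D_\ell$.*

*(c) If $H$ is vertex-transitive, then*

$$F\approx\frac Nn+D\sqrt{\frac Nn}+\frac{D^2}{n}.$$

At constant density, Corollary 3 gives $F\le D\,e^{O(\sqrt{\log N})}$ on bounded-degree graphs. The next result matches this bound.

**Theorem 5 (Lower Bound)** *Let $16\le h\le d\le32^h$. Let $H$ be a path of $d$ points, each of which is the root of its own complete $32$-ary tree of height $h$. Let $n=\lfloor N/200\rfloor$. Then, with probability $1-o(1)$ as $h\to\infty$,*

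$$F\ge \tfrac14\, d\,2^{\sqrt h}=D\,e^{\Omega(\sqrt{\log N})}.$$

# 5 Conclusions

On bounded-degree graphs at constant density, the flooding time is the diameter up to a subpolynomial factor, and the worst possible factor is $e^{\Theta(\sqrt{\log N})}$.

Some questions remain. The lower bound uses a small constant density, and by analogy with [11] the factor may disappear at large densities. We have not shown that the exponent of $m/n$ in the diameter bound is optimal. Our bounds are designed for sparse mobility graphs, and those of [3] can be better on dense ones. Finally, the proof uses reversibility throughout, so it does not cover the random waypoint model.

# A Some Useful Inequalities

For a chain $Q$ that is reversible with respect to $\pi$, write

$$Q[A,B]=\sum_{x\in A}\pi(x)Q(x,B),\qquad \mathcal E_Q(f)=\langle f,(I-Q)f\rangle,$$

with inner products and norms in $L^2(\pi)$. The first three facts below, and the basic theory of electrical networks, can be found in [14, 16].

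**Cheeger's inequality.** If $Q[S,V\setminus S]\ge h\pi(S)$ for all $S\subseteq U$, then $\mathcal E_Q(f)\ge h^2\|f\|^2/2$ for every $f$ supported on $U$. If the same hypothesis holds for all $S$ with $\pi(S)\le1/2$, then the spectral gap is at least $h^2/2$.

**Spectral bound.** If $Q$ has nonnegative spectrum and gap $\gamma$, then

$$\left|\frac{Q^t(x,y)}{\pi(y)}-1\right|\le\max_z\frac{Q^t(z,z)}{\pi(z)}-1\le\frac{(1-\gamma)^t}{\min_z\pi(z)}.\tag{4}$$

**The Carne–Varopoulos bound.** With distances taken in the graph of $Q$, we have $\pi(x)Q^t(x,y)\le2e^{-\operatorname{dist}(x,y)^2/(2t)}$.

**Return probabilities** ([18, Theorem 2]). For the lazy simple random walk,

$$p_t-1\le20|E|\min\left\{\frac1{\sqrt{t+1}},\frac{\sqrt{T_{\rm rel}+1}}{t+1}\right\}.\tag{5}$$

**Volume growth** ([21, Corollary 1.5], with $d=1$). There is an absolute constant $C$ with the following property. Let $v(r)$ be the size of a ball of radius $r$ in a vertex-transitive graph. If $r\ge C$ and $v(r)\le r^2/C$, then $v(r')\le C(r'/r)v(r)$ for all $r'\ge r$.

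**The van den Berg–Kesten–Reimer inequality** [20]. In a finite product probability space, the probability that two events are certified by disjoint sets of coordinates is at most the product of their probabilities.

We also use the second moment bound $\mathbf P(Z>0)\ge(\mathbf EZ)^2/\mathbf EZ^2$ for $Z\ge0$.

# B Proof of Theorem 1

Put $Q=P^\ell$, $\bar p=\bar p_\ell$ and $T=K\ell$. Cheeger's inequality gives $T_{\rm rel}\le8m^2$, and then (4) gives $\ell\le m^4$. So it suffices to consider times up to $m^{10}$.

For trajectories $\omega,\omega'$ and $i\ge0$, define

$$W_i(\omega,\omega')=\frac1{\ell+1}\sum_{s=i\ell}^{(i+1)\ell}\frac{\mathbf 1\{\omega(s)=\omega'(s)\}}{\pi(\omega(s))}.$$

If $\omega$ is fixed and $\omega'$ is a stationary walk, then

$$\mathbf EW_i=1,\qquad \mathbf EW_i^2\le\frac2{(\ell+1)^2}\sum_{0\le s\le s'\le\ell}p_{s'-s}\le2\bar p.\tag{6}$$

Suppose first that $n<\Lambda/2$, so that $p_\ell\le\bar p\le3/2$. By (4), the law of a node after $\ell$ steps is at least $\pi/2$, from any start. By (6), the node then meets any prescribed trajectory within $2\ell$ steps with probability at least $1/6$. So w.o.p. every two nodes meet during $[1,2K\ell]$, and the theorem holds. From now on we assume $n\ge\Lambda/2$, which gives

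$$\bar p\le 3n/\Lambda.\tag{7}$$

## B.1 Mailboxes

The next lemma uses a familiar way of finding an expander inside a graph; compare the $\alpha$-maximal graphs of Tomon [22].

**Lemma 6** *Let $S\neq\emptyset$ satisfy $Q[S,S]\ge\pi(S)/2$. There are nonempty sets $M\subseteq A\subseteq S$ such that:*

*(a) $Q(x,A)\ge1/11$ for all $x\in A$;*

*(b) the chain $Q_A(x,y)=Q(x,y)/Q(x,A)$ on $A$ satisfies, for some $L_0=O(\log^3m)$, all $j\ge L_0$ and all $x,y\in A$,*

$$\frac1{2Q[A,A]}\le\frac{Q_A^j(x,y)}{\pi(y)Q(y,A)}\le\frac2{Q[A,A]};$$

*(c) $R(y,M)\ge1/11$ for all $y\in M$, where $R=\sum_{j\ge0}\frac1{\ell+1}\big(\frac\ell{\ell+1}\big)^jP^j$.*

*Proof.* Let $\beta=1/\ln(2m)$. Choose a nonempty $A\subseteq S$ that maximizes $Q[A,A]/\pi(A)^{1+\beta}$, and put $\lambda=Q[A,A]/\pi(A)$. Comparison with $S$ gives $\lambda\ge\pi(A)^\beta/2\ge1/(2e)$.

Maximality implies $Q[B,B]\le\lambda\pi(B)$ for all $B\subseteq A$. Hence, for $x\in A$,

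$$2\pi(x)Q(x,A)\ge Q[A,A]-Q[A\setminus\{x\},A\setminus\{x\}]\ge\lambda\pi(x).\tag{8}$$

Since $4e<11$, this proves (a).

If $B\subset A$ and $b=\pi(B)/\pi(A)\le1/2$, maximality also gives

$$2Q[B,A\setminus B]\ge\lambda\pi(A)\left(1-b^{1+\beta}-(1-b)^{1+\beta}\right)\ge\lambda\pi(B)(1-2^{-\beta}).$$

The chain $Q_A$ is reversible with respect to $\pi(y)Q(y,A)/Q[A,A]$, which is at least $1/(22m)$. Its spectrum is nonnegative because that of $Q$ is. By the last display, its conductance is $\Omega(\beta)$. Cheeger's inequality and (4) give (b).

For $z\in[0,1]$ we have $z^\ell\le(1+\ell(1-z))^{-1}$. Since $R=(I+\ell(I-P))^{-1}$, it follows that $R[A,A]\ge Q[A,A]$. Choose a nonempty $M\subseteq A$ that maximizes $R[M,M]/\pi(M)$. This ratio is at least $\lambda$, and the argument of (8) gives (c). □

We now construct the mailboxes. Start with $U=V$. While some nonempty $S\subseteq U$ satisfies $Q[S,S]\ge\pi(S)/2$, apply Lemma 6 to it, create a *mailbox* $c$ with *core* $A_c=A$ and *slot* $M_c=M$, and remove $M_c$ from $U$.

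Let $\mathcal C$ be the resulting set of mailboxes. The slots are disjoint, so $1\le|\mathcal C|\le2m$. The final set $U$ satisfies

$$Q[S,V\setminus S]\ge\pi(S)/2\qquad\text{for all }S\subseteq U.\tag{9}$$

A node $a$ *writes* on $c$ at time $t$ if

$$\frac1{\ell+1}\sum_{i=0}^\ell P^{\ell-i}(X^a_{t+i},A_c)\ge\frac1{22}.$$

It *reads* $c$ at time $t$ if the same holds with $X^a_{t-i}$ in place of $X^a_{t+i}$. Given $X^a_t=x\in A_c$, the left side lies in $[0,1]$ and has mean $Q(x,A_c)\geq 1/11$. Therefore

$$\text{given }X^a_t=x\in A_c,\text{ reading and writing each have probability at least }1/22.\tag{10}$$

Reading depends only on the past of the trajectory, and writing only on its future.

Fix a source $u$ and a target $v$. Choose $\lfloor n/2\rfloor$ other nodes and call them *keepers*. The remaining nodes, including $u$ and $v$, are *couriers*.

**Lemma 7 (Storage)** *W.o.p. the following holds for all mailboxes $c$, couriers $a,b$, and times $s\geq 1$ and $t\in[s+T,m^{10}]$. If $a$ is informed at time $s$ and writes on $c$ at time $s$, and $b$ reads $c$ at time $t$, then $b$ is informed at time $t$.*

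*Proof.* Let $A=A_c$, $L=(L_0+2)(\lceil\ln m\rceil+1)$ and $T_1=(L+1)\ell$.

**The case $t-s=T_1$.** We apply the second moment method to weighted paths, as in [2]. Shift time so that $s=0$. Condition on the trajectories $\omega_0$ of $a$ and $\omega_{L+1}$ of $b$, and assume that they write and read as stated.

Among the keepers, form $K$ disjoint teams, each consisting of $L$ disjoint groups of size $n_0\ge n/K^2$. Consider one team. Put $\phi(x)=\mathbf 1_A(x)/Q(x,A)\le11$, with $\phi=0$ outside $A$. To a choice of one keeper from each group, with trajectories $\omega_1,\dots,\omega_L$, give the weight

$$\prod_{i=0}^LW_i(\omega_i,\omega_{i+1})\prod_{i=1}^L\phi(\omega_i(i\ell)).$$

Let $Z$ be the average weight over all choices. If $Z>0$, there is a chain of meetings from $a$ to $b$ during $[0,T_1]$.

For $i<j$, define

$$\kappa_{ij}(\omega_i,\omega_j)=\mathbf E\Big[\prod_{k=i}^{j-1}W_k(\omega_k,\omega_{k+1})\prod_{k=i+1}^{j-1}\phi(\omega_k(k\ell))\Big],$$

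where the intermediate trajectories are independent stationary walks. Thus $\kappa_{i,i+1}=W_i$.

For $j\geq i+2$, condition on the positions $\omega_k(k\ell)$ with $i<k<j$. The past and the future of each intermediate trajectory then become independent. Moreover, given $\omega_k(k\ell)=x$ and $\omega_{k+1}((k+1)\ell)=y$, reversibility shows that $W_k$ has mean $Q(x,y)/\pi(y)$. Hence

$$\kappa_{ij}=\sum_{x,y\in A}\alpha(x)\,\frac{Q_A^{j-i-2}(x,y)}{\pi(y)Q(y,A)}\,\alpha'(y),\tag{11}$$

where

$$\alpha=\frac1{\ell+1}\sum_{k=0}^\ell P^{\ell-k}(\omega_i(i\ell+k),\cdot),\qquad \alpha'=\frac1{\ell+1}\sum_{k=0}^\ell P^{\ell-k}(\omega_j(j\ell-k),\cdot).$$

The middle factor in (11) is symmetric in $x$ and $y$. The probability vectors $\alpha$ and $\alpha'$ are at most $\bar p\,\pi$, and each has mean $\pi$ when its trajectory is stationary. So (11) is at most $11\bar p$, and its mean over either trajectory is at most $11$. Together with (6) and Lemma 6(b), this gives three bounds:

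1. $\kappa_{ij}\le22m$ for all $i<j$.
2. $\kappa_{ij}\le2/Q[A,A]$ if $j-i\ge L_0+2$.
3. The mean of $\kappa_{ij}^2$ over either argument, with the other fixed, is at most $121\bar p$.

Since $a$ writes and $b$ reads, (11) and Lemma 6(b) also give

$$\mathbf EZ=\kappa_{0,L+1}\ge\frac{1}{2\cdot22^2\,Q[A,A]}.$$

To bound $\mathbf EZ^2$, classify pairs of choices by the set $J\subseteq[L]$ of groups in which they agree. Then

$$\mathbf EZ^2\le\sum_J\Big(\frac{121}{n_0}\Big)^{|J|}\,\mathbf E\prod_{(i,j)}\kappa_{ij}(\omega_i,\omega_j)^2,$$

where $(i,j)$ runs over consecutive elements of $J\cup\{0,L+1\}$.

Bound the factor with the largest $j-i$ by its supremum. Bound 2 applies to it if $|J|\le\lceil\ln m\rceil$, and otherwise we use bound 1. Then integrate out the $|J|$ shared trajectories by bound 3, working from that gap towards the two ends. Put $\xi=11^4\bar p/n_0$. By (7) we have $\xi L\le e^{-3}$, so

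$$\mathbf EZ^2\le\frac4{Q[A,A]^2}\sum_{k\ge0}(\xi L)^k+(22m)^2\sum_{k>\ln m}(\xi L)^k\le\frac9{Q[A,A]^2}.$$

Thus $\mathbf P(Z>0)=\Omega(1)$. The teams are independent, so w.o.p. one of them provides a chain.

**The general case.** Fix a time $t'\geq\ell$ and an integer $0\le j\le\ell$. Since $P$ has nonnegative spectrum, $P^j[A,A]\ge Q[A,A]\ge\pi(A)/11$. Lemma 6(a) also gives $\pi(A)\ge1/(11p_\ell)$. By (7) and (10), a given courier reads $c$ at time $t'$ and writes on $c$ at time $t'+j$ with probability $\Omega(\Lambda/n)$. So w.o.p. such a courier exists for all $c,t',j$.

Every integer $t-s\ge T\geq (L+2)T_1$ can be written as $(k+1)T_1+j_1+\dots+j_k$ with $0\le j_i\le\ell$. Apply the first case $k+1$ times, using these couriers as relays. □

## B.2 The Network of Mailboxes

Form an electrical network with conductance $\pi(x)P(x,y)$ between points $x$ and $y$, loops included. Add each mailbox $c$ as a terminal, joined to every $y\in M_c$ by conductance $\pi(y)/\ell$.

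The walk on this network moves according to $P$, except that whenever it stands in $M_c$ it is *absorbed* at $c$ with probability $1/(\ell+1)$. Let $\mu_y$ be the law of the absorbing mailbox when the walk starts at $y$. The absorption coin may be tossed at every step and ignored outside the slots. The position at its first success has law $R(y,\cdot)$, so Lemma 6(c) gives

$$\mu_y(c)\ge1/11\qquad\text{for }y\in M_c.\tag{12}$$

For $c\ne c'$, let

$$q(c,c')=\sum_{y\in M_c}\frac{\pi(y)}\ell\,\mu_y(c').$$

This is the total weight of the paths from $c$ to $c'$ that meet no terminal in between. Here the weight of a path is its first conductance times its remaining transition probabilities. Weights are invariant under reversal, so $q$ is symmetric. We extend $q$ additively to pairs of disjoint sets.

The *refined network* is obtained by deleting the loops and replacing each edge of $H$ by a path of $K$ equal resistors with the same total resistance. This changes neither $q$, nor $\mu_y$ for $y\in V$, nor effective resistances between old vertices. We define $\mu_y$ at the new vertices as before, and put $\mu_c=\delta_c$. For $S\subseteq\mathcal C$, the function $y\mapsto\mu_y(S)$ is linear along each new path, so it changes by at most $1/K$ per step there.

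**Lemma 8** *From any point, the walk on the original network is w.o.p. absorbed within $T$ steps. Moreover, put $\chi=\Lambda/(10nT)$. For every nonterminal vertex $y$ of the refined network and all disjoint $S,S'\subseteq\mathcal C$,*

$$q(S,S')\ge\chi\,\mu_y(S)\,\mu_y(S').\tag{13}$$

*Proof.* Let $M=V\setminus U$ be the union of the slots. By (9), Cheeger's inequality and the bound $\mathcal E_Q\le\ell\,\mathcal E_P$,

$$\|f\mathbf 1_U\|^2\le8\,\mathcal E_Q(f-f\mathbf 1_M)\le16\ell\,\mathcal E_P(f)+16\|f\mathbf 1_M\|^2.$$

Hence $\mathcal E_P(f)+\|f\mathbf 1_M\|^2/\ell\ge\|f\|^2/(17\ell)$. The left side is the Dirichlet form of the absorbed walk. The kernel $P'$ of that walk on $V$ is reversible with respect to $\pi'=(1+\mathbf 1_M/\ell)\pi\le2\pi$, and has nonnegative spectrum. So its norm is at most $1-1/(34\ell)$. The probability of surviving $T$ steps is therefore at most $2\sqrt m\,e^{-K/34}$.

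Since $P'\le P$ entrywise, the effective resistance from $y\in V$ to $\mathcal C$ is

$$\sum_{s\ge0}\frac{P'^s(y,y)}{\pi'(y)}\le T\bar p+68m\ell\, e^{-K/34}\le2T\bar p.$$

For a new vertex it is larger by at most $4m$. By (3) and (7), every nonterminal vertex $y$ thus has effective conductance $\operatorname{cap}(y)\ge\chi$ to $\mathcal C$.

Now count only the paths from $c$ to $c'$ that visit $y$, and split each at its first visit. By reversal, the initial parts have total weight $\operatorname{cap}(y)\mu_y(c)$. The final parts have total probability $\mu_y(c')$. Summing over $c\in S$ and $c'\in S'$ proves (13). □

Call two mailboxes $c,c'$ *related* if some point $x$ satisfies $\mu_x(c)\ge m^{-32}$ and $\mu_x(c')\ge m^{-32}$. Let $\mathcal G(\theta)$ be the random graph on $\mathcal C$ in which each pair $cc'$ is an edge, independently, with probability $1-e^{-\theta q(c,c')}$.

For related mailboxes, (13) guarantees only a polynomially small chance of a direct edge. The next lemma shows that there is nevertheless a short path. Clusters are merged in rounds with fresh randomness, as in [1]. The essential point here is that each round multiplies their mass by $\sqrt K$, and their radius only by a constant.

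**Lemma 9 (Short Routes)** *If $\theta\ge K^4/\chi$, then any two related mailboxes are w.o.p. within distance $K^{150}$ in $\mathcal G(\theta)$.*

*Proof.* Let the point $x$ witness that the two mailboxes are related. Put $\mu=\mu_x$, $\varepsilon=1/K$ and $k_*=\lceil68\sqrt{\ln m}\rceil$.

We may assume that $\mathcal G(\theta)$ contains independent copies $\mathcal G_1,\dots,\mathcal G_{k_*+1}$ of $\mathcal G(K^3/\chi)$. In each copy, two given disjoint sets with $q(S,S')\ge\chi\varepsilon^2$ are joined with probability at least $1-e^{-K}$.

Let $B_k(c)$ be the ball of radius $9^k$ around $c$ in $\mathcal G_1\cup\dots\cup\mathcal G_k$. Put

$$\rho_k=\min\{\varepsilon,\ m^{-34}K^{k/2}\}.$$

Call $c$ *$k$-good* if $\mu(B_k(c))\ge\rho_k$. Let $\delta_k$ be the $\mu$-mass of the mailboxes that are not $k$-good. Then $\delta_0\le2m^{-33}$.

**Claim 1** *Given $\mathcal G_1,\dots,\mathcal G_k$, w.o.p. $\delta_{k+1}\le5\delta_k$.*

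*Proof.* Take a maximal family of disjoint balls $B_k(c)$ with $k$-good centers. Add each remaining $k$-good mailbox to a chosen ball that intersects its own ball. This gives disjoint *cells* that cover all $k$-good mailboxes. Each cell has mass at least $\rho_k$, and any two of its elements are within distance $4\cdot9^k$. The set $B$ of uncovered mailboxes has $\mu(B)\le\delta_k$.

Let $(Y_t)$ be the walk on the refined network, started at $x$ and absorbed at $Y_\infty$. For every $S\subseteq\mathcal C$, the process $\mu_{Y_t}(S)$ is a martingale. Let $\sigma$ be the first time at which $\mu_{Y_t}(B)>1/2$. By the maximal inequality, $\mathbf P(\sigma<\infty)\le2\delta_k$.

Call a cell $S$ *spoiled* if

$$\mathbf P(Y_\infty\in S,\ \sigma<\infty)>\mu(S)/2.$$

The spoiled cells have total mass at most $4\delta_k$. It remains to show that, w.o.p., every element of an unspoiled cell $S$ is $(k+1)$-good. This is immediate if $\mu(S)\ge\varepsilon$, so assume $\mu(S)<\varepsilon$.

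Let $\tau$ be the first time at which $\mu_{Y_t}(S)\ge\varepsilon$. By (12), if $\tau$ is finite then it comes strictly before absorption. So $Y_\tau$ is not a terminal, and the refinement ensures that

$$\varepsilon\le\mu_{Y_\tau}(S)\le2\varepsilon.$$

Let $\mathcal A$ be the event $\{\tau<\sigma\}$. Since $S$ is unspoiled,

$$\mu(S)/2\le\mathbf P(\mathcal A,\ Y_\infty\in S)\le2\varepsilon\,\mathbf P(\mathcal A).$$

Let $\nu=\mathbf E[\mu_{Y_\tau}\mid\mathcal A]$, which is the law of $Y_\infty$ given $\mathcal A$. Then $\nu(B)\le1/2$ and $\nu(S)\le2\varepsilon$. For every $S'$ disjoint from $S$,

$$q(S,S')\ge\chi\,\varepsilon\,\nu(S'),\qquad \mu(S')\ge\mathbf P(\mathcal A)\,\nu(S')\ge\frac{\rho_k}{4\varepsilon}\,\nu(S').\tag{14}$$

The first inequality is the average of (13) over $y=Y_\tau$.

Arrange the cells other than $S$ into *bundles*. A cell of $\nu$-mass at least $\varepsilon$ is a bundle by itself. Group the other cells greedily into bundles of $\nu$-mass in $[\varepsilon,2\varepsilon)$, and discard a remainder of mass less than $\varepsilon$. The bundles have total $\nu$-mass at least $1/2-3\varepsilon\ge1/4$.

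By the first inequality in (14), w.o.p. $\mathcal G_{k+1}$ joins $S$ to some cell of every bundle $S'$. That cell has $\mu$-mass at least $\rho_k\nu(S')/(4\varepsilon)$. For a bundle of the first kind, this is the second inequality in (14). For a bundle of the second kind, it holds because $\nu(S')<2\varepsilon$ and every cell has mass at least $\rho_k$.

So the cells joined to $S$ have total $\mu$-mass at least $\rho_kK/16\ge\rho_{k+1}$. They lie within distance $8\cdot9^k+1\le9^{k+1}$ of every element of $S$. □

By Claim 1, w.o.p. $\delta_{k_*}\le2\cdot5^{k_*}m^{-33}<m^{-32}$. Hence both related mailboxes are $k_*$-good, and their balls have mass at least $\rho_{k_*}=\varepsilon$. If the two balls are disjoint, then (13) with $y=x$ shows that w.o.p. $\mathcal G_{k_*+1}$ joins them. In either case, the distance is at most $2\cdot9^{k_*}+1\le K^{150}$. □

## B.3 Flooding through the Mailboxes

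A mailbox is *loaded* at time $s$ if, at some time $s'\in[1,s]$, a courier that is informed at time $s'$ writes on it. Let $r=K^{150}$.

**Lemma 10 (Spreading)** *W.o.p., for all related $c,c'$ and all $s\le m^9$, if $c$ is loaded at time $s$, then $c'$ is loaded at time $s+2rT$.*

*Proof.* Give each courier private absorption coins, which do not affect its motion. For distinct mailboxes $e,e'$, say that a courier makes a *trip* $e\to e'$ at time $t$ if the following hold:

- at time $t$ it stands in $M_e$ and reads $e$;
- its walk from time $t$ on is absorbed at $e'$;
- it writes on $e'$ at the time of absorption.

A courier makes at most one trip at time $t$. By (10) and the Markov property, the trip $e\to e'$ has probability at least $\ell q(e,e')/22^2$. We discard trips at random so that equality holds.

By Lemma 8, w.o.p. every absorption occurs within $T$ steps. On this event and that of Lemma 7, if $e$ is loaded at time $t-T$ and there is a trip $e\to e'$ at time $t$, then $e'$ is loaded at time $t+T$.

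Fix $c,c'$ and $s$. Among the couriers, form $K$ disjoint teams, each consisting of $r$ disjoint groups of size $n_1\ge n/(4rK)$. In each group use only a Poisson number of couriers, of mean $n_1/2$. If this number exceeds $n_1$, complete the group with fictitious independent couriers; w.o.p. this never happens.

Consider one team. In round $i\in[r]$, draw an arc $e\to e'$ if a used courier of group $i$ makes that trip at time $s+(2i-1)T$. By Poisson thinning, all arcs in all rounds are independent. The arc $e\to e'$ has probability $1-\exp(-\theta q(e,e'))$, where

$$\theta=\frac{n_1\ell}{2\cdot22^2}\ge \frac{K^4}{\chi}.$$

Explore from $c$, using in round $i$ only the arcs from mailboxes first reached in round $i-1$ to mailboxes not yet reached. Since $q$ is symmetric, this exploration has the same law as breadth-first search in $\mathcal G(\theta)$; compare [17]. By Lemma 9, it reaches $c'$ within $r$ rounds with probability at least $1/2$. So w.o.p. it does so for some team.

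This event does not refer to which nodes are informed. On it, the trips carry the load from $c$ to $c'$ by time $s+2rT$. □

**Proof of Theorem 1.** For each point $x$, choose a mailbox $h(x)$ with $\mu_x(h(x))\ge1/(2m)$. If $x$ and $y$ are adjacent in $H_\ell$, then $P^t(x,y)\ge m^{-30}$ for some $t\le\ell$. The first $t$ absorption coins all fail with probability at least $1/e$, so

$$\mu_x(h(y))\ge\frac{m^{-30}}{2em}\ge m^{-32}.$$

Thus $h(x)$ and $h(y)$ are related. By (12), every mailbox $c$ is related to $h(y)$ for $y\in M_c$. So any two mailboxes are joined by a sequence of at most $D_\ell+2$ related pairs.

By Lemma 8 and (10), in any $T+\ell$ steps a node writes on some mailbox with probability at least $1/44$, whatever its starting point. So w.o.p. the source loads a mailbox by time $2KT$. By Lemma 10, w.o.p. all mailboxes are loaded at time

$$t_1=2KT+2rT(D_\ell+2).$$

By time reversal, w.o.p. the target reads some mailbox during $[t_1+T,\ t_1+T+2KT]$. By Lemma 7, it is then informed. Finally, $t_1+T+2KT\le\Lambda\ell D_\ell$, and a union bound over sources and targets completes the proof. □

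**Proof of Fact 2.** The first bound holds because $H\subseteq H_\ell$.

The chain $Q$ has gap $\gamma\ge\frac12\min\{1,\ell/T_{\rm rel}\}\ge1/(16m^2)$. Turn every transition with $\pi(x)Q(x,y)<m^{-30}$ into a loop. This lowers $\mathcal E_Q(f)$ by at most $8m^{-28}\|f\|^2$, so the gap remains at least $\gamma/2$. The graph of the new chain is contained in $H_\ell$.

By (4), the lazy version of the new chain has all its $t$-step transition probabilities at least $1/(4m)$, for some $t=O(\gamma^{-1}\log m)$. The Carne–Varopoulos bound then gives $D_\ell^2=O(t\log m)$. □

# C Flooding in the Random Walk Model: Proofs

**Proof of Corollary 3.** Averaging (5) over time shows that

$$\ell=O\big((\Lambda m/n)^2\big)\qquad\text{and}\qquad\ell=O\big((\Lambda m/n)\sqrt{T_{\rm rel}}\,\log m\big).$$

By Theorem 1 and Fact 2, w.o.p. $F\le\Lambda\ell D$ and $F=O\big(\Lambda(\ell+\sqrt{\ell\, T_{\rm rel}})\log m\big)$. Use the first estimate for $\ell D$ and $\sqrt{\ell\, T_{\rm rel}}$, and the second for the remaining term $\ell$. □

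## C.1 Tight Bounds

The following lemma adapts the "island" arguments of [13, 19].

**Lemma 11** *Let $s$ be a positive integer that satisfies one of the following:*

*(i) $s=1$;*

*(ii) $s\max_x\pi(x)\le1/(n\ln m)$;*

*(iii) every ball of radius $2$ in $H_s$ has $\pi$-measure at most $1/(n\ln m)$.*

*Then $F=\Omega(sD_\ell/\log m)$ with probability $1-o(1)$.*

*Proof.* For $t\le\ell$, a walk from $x$ lies outside the unit ball of $H_t$ around $x$ at time $t$ with probability at most $4m^{-28}$. Hence every unit ball of $H_\ell$ has measure at least $1/(2p_\ell)\ge1/(2n)$. Together with (3), this shows that each of the three hypotheses forces $s\le\ell$.

It also shows that, with probability $1-o(1)$, the following holds up to time $m^{10}$: any two positions of a node at most $s$ steps apart are equal or adjacent in $H_s$. Assume this, and let $k=\lceil\ln m\rceil$.

We claim that, during each window $(t,t+s]$, the message travels distance at most $k$ in $H_\ell$. This is clear in case (i). In case (ii), join two nodes if they meet during the window. In case (iii), join them if they are within distance $2$ in $H_s$ at time $t$. In both cases, nodes that meet are joined.

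Given one trajectory, another node is joined to it with probability at most $1/(n\ln m)$. So the expected number of paths with $k$ edges and distinct nodes is at most $n(\ln m)^{-k}=m^{-\omega(1)}$. Thus a transmission within the window needs at most $k$ nodes, and each carries the message distance at most $1$. This proves the claim.

In cases (ii) and (iii), node $1$ is isolated in the first window with probability $1-o(1)$. So in all cases $F\ge s$, which suffices if $D_\ell\le10k$.

If $D_\ell>10k$, then $n\ge\Lambda/2$, since otherwise (4) gives $D_\ell=1$. By (7), the unit balls of $H_\ell$ then have measure at least $\Lambda/(6n)$, so w.o.p. they are occupied at all times up to $m^{10}$.

Take $x,y$ at distance $D_\ell$ in $H_\ell$, and let $j=\lfloor(D_\ell-3)/k\rfloor$. A source that starts in the unit ball of $x$ cannot have informed a node that is in the unit ball of $y$ at time $js$. □

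**Proof of Theorem 4.** Here $m=\Theta(N)$ and $\pi(x)=\Theta(1/N)$.

(a) By (5), $\ell\le N^{o(1)}$. Since $D/\ell\le D_\ell\le D$, the claim follows from Theorem 1 and Lemma 11(i).

(b) The sum $\sum_{t\geq0}(P^t(x,x)/\pi(x)-1)$ is the expected hitting time of $x$ from stationarity [14, Proposition 10.26]. By the commute time identity, it is at most $N^{1+o(1)}$. Its terms are nonincreasing, so $p_t-1\le N^{1+o(1)}/(t+1)$. Hence $\ell\le N^{1+o(1)}/n$. Apply Theorem 1, and Lemma 11 with $s=\lceil N/(n\ln^2N)\rceil$, which satisfies (i) or (ii).

(c) Let $\Delta$ be the degree and put $\tau=N/n+D^2/n^2$. The expression in the theorem is $\Theta(\tau+D\sqrt\tau)$.

We first bound $p_t$ by a spectral embedding argument, in the style of [15]. For $f_x=NP^t(x,\cdot)$, transitivity gives

$$\|f_x-f_y\|^2=2\big(p_{2t}-NP^{2t}(x,y)\big),\qquad\sum_yP(x,y)\|f_x-f_y\|^2=2(p_{2t}-p_{2t+1}).$$

The sequence $p_t=\operatorname{tr}P^t$ is log-convex and lies in $[1,N]$. So $p_{2t}-p_{2t+1}\le p_{2t}\ln N/(2t)$. For neighbors $x,y$, it follows that $\|f_x-f_y\|^2\le2\Delta p_{2t}\ln N/t$.

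Let $r=\lfloor\sqrt{t/(2\Delta\ln N)}\rfloor$. By the triangle inequality, $NP^{2t}(x,y)\ge p_{2t}/2$ whenever $\operatorname{dist}(x,y)\le r$. Therefore $p_{2t}\le2N/v(r)$. The volume growth result, applied with $r'=D$ when $r\le D$, gives

$$v(r)=\Omega\big(\min\{(r+1)^2,\ (r+1)N/D,\ N\}\big).$$

We also have $T_{\rm rel}=O(D^2)$ on transitive graphs of bounded degree [14, Chapter 13]. Use the bound on $p_{2t}$ for times up to $2T_{\rm rel}\ln N$, and (4) for later times. This yields, for all $t$,

$$p_t-1=O\!\left(\Big(\frac N{t+1}+\frac D{\sqrt{t+1}}\Big)\log N\right).$$

Hence $\ell\le N^{o(1)}\tau$, and Theorem 1 with Fact 2 gives the upper bound.

For the lower bound, the Carne–Varopoulos bound shows that an edge of $H_t$ spans distance $O(\sqrt{t\log N})$ in $H$. So

$$D_\ell\ge N^{-o(1)}\max\{1,D/\sqrt\tau\}.$$

Packing disjoint balls along a longest geodesic gives $v(r)\le(2r+1)N/D$. So the balls of radius $2$ in $H_s$ have measure $O(\sqrt{s\log N}/D)$.

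Take $s=\lceil\tau/\ln^4N\rceil$. If $s>1$, it satisfies (ii) when $N/n\ge D^2/n^2$, and (iii) otherwise. Lemma 11 completes the proof. □

## C.2 Proof of Theorem 5

All degrees are at most $34$, so $n\pi(x)\le0.1$ for every point $x$.

Let $(y_0,\dots,y_t)$ be a path in $H$, where pauses are allowed. Say that node $a$ *sends to* node $b$ along this path, from time $s$, if there are nodes $a=a_0,\dots,a_t=b$ such that:

- $a_i$ is at $y_i$ at time $s+i$ and, if $i<t$, at $y_{i+1}$ at time $s+i+1$;
- the occurrences of each node in the list are consecutive.

Every transmission can be put in this form, because a node that occurs twice can keep the message in between.

Let $\mathcal A$ be a set of paths of the same length, all going from $x$ to $y$. Let $Z(\mathcal A)$ be the expected number of nodes to which node $1$ sends along some path of $\mathcal A$ from time $0$, given $X^1_0=x$.

Clearly $Z$ is subadditive, and it equals $1$ on a path of length zero. Every recipient must be at $y$ at the final time, so

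$$Z(\mathcal A)\le1.1,\qquad Z(\{(x,y)\})\le1.1\,P(x,y).\tag{15}$$

**Lemma 12** *If the paths of $\mathcal B$ start where those of $\mathcal A$ end, then the set $\mathcal{AB}$ of concatenations satisfies $Z(\mathcal{AB})\le Z(\mathcal A)Z(\mathcal B)$.*

*Proof.* Let the paths of $\mathcal A$ have length $t$ and go from $x$ to $y$. Suppose that node $1$ sends to $b$ along $\mathcal{AB}$, with $a_t=c$. Then two events occur:

- $E_c$: node $1$ sends to $c$ along $\mathcal A$.
- $E'_{cb}$: node $c$ sends to $b$ along $\mathcal B$ from time $t$, without using node $1$ unless $c=1$.

Condition on $X^1_0=x$ and $X^c_t=y$. The past of $c$, the future of $c$, and the other trajectories are then independent coordinates. The two events are certified by disjoint sets of these coordinates. By the van den Berg–Kesten–Reimer inequality,

$$Z(\mathcal{AB})\le\sum_c\mathbf P(E_c\mid X^1_0=x)\sum_b\mathbf P(E'_{cb}\mid X_0^1=x,\ X^c_t=y).$$

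The condition $X^1_0=x$ does not affect $E'_{cb}$, so the inner sum is at most $Z(\mathcal B)$. The remaining sum over $c$ is $Z(\mathcal A)$. □

For a point $v$ at height $j$ above the leaves, consider the paths of length $t$ from $v$ to $v$ that stay in the subtree of $v$. Let $a_j(t)$ be the maximum of $Z$ on this set, over all such $v$. Put $A_j(z)=\sum_ta_j(t)z^t$.

Such a path is a sequence of pauses and of excursions into the subtrees of the children. For $j\ge2$, each child has degree $33$, and $1.1^2\cdot\frac12\cdot\frac1{66}<0.01$. So (15) and Lemma 12 give, coefficient by coefficient,

$$A_j\le\Psi(A_{j-1}),\qquad\text{where}\quad\Psi(A)=\frac1{1-0.55z-0.01z^2A}.$$

Let $A_*=\sum_ta_*(t)z^t$ be the increasing limit of the iterates of $\Psi$ from $0$. Then $\Psi(A_*)=A_*$. Also $A_*(1)\le2.5$, because $\Psi(2.5)<2.5$ at $z=1$. Define the excess

$$e_j(t)=\max\{a_j(t)-a_*(t),0\},\qquad E_j(z)=\sum_te_j(t)z^t.$$

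We have $e_j(0)=0$ and, by (15), $e_j(t)\le2$. We use the identity

$$\Psi(A_*+E)-A_*=0.01z^2\,E\,A_*\,\Psi(A_*+E).$$

Since $\Psi(3.5)<2.5$ at $z=1$, it implies, for $0\le z\le1$ and $j\geq1$,

$$E_j(z)\le1\quad\Longrightarrow\quad E_{j+1}(z)\le E_j(z)/16.\tag{16}$$

**Claim 2** *Let $\gamma_k=2^{1-k}$. Then $E_j(e^{-\gamma_k})\le1$ for all $j\ge1+k(k+3)/2$.*

*Proof.* For $k=0$, we have $E_1(e^{-2})\le2/(e^2-1)\le1$, and (16) covers larger $j$.

Suppose that $E_j(e^{-\gamma_k})\le1$, and let $i=j+k+2$. By (16), $E_i(e^{-\gamma_k})\le16^{-(k+2)}$. Hence

$$e_i(t)\le\min\{2,\ 16^{-(k+2)}e^{\gamma_kt}\}\le2^{-k-1}e^{\gamma_kt/4}.$$

It follows that

$$E_i(e^{-\gamma_k/2})\le2^{-k-1}\sum_{t\ge1}e^{-\gamma_kt/4}\le2^{-k-1}\cdot\frac4{\gamma_k}=1.$$

Again (16) covers larger indices, and the claim follows by induction on $k$. □

Take $k=\lfloor\sqrt h\rfloor\ge4$ and $\gamma=\gamma_k\le4\cdot2^{-\sqrt h}$. Then $h\ge1+k(k+3)/2$, so Claim 2 gives $A_h(e^{-\gamma})\le3.5$.

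Let $\mathcal A_t$ be the set of paths of length $t$ from the first root to the last. Each makes $i\ge d-1$ steps between roots, and these separate $i+1$ closed paths inside the trees. Each such step has at most two possible directions, whose total $Z$-weight is at most $2.2/66=1/30$. Therefore

$$\sum_tZ(\mathcal A_t)e^{-\gamma t}\le\sum_{i\ge d-1}3.5\Big(\frac{3.5}{30}\Big)^i\le4\cdot8^{1-d}.$$

Let $t_*=\lfloor d/\gamma\rfloor\le d\,2^{\sqrt d}$. Sum over the starting time and the starting node. The probability that some node sends from the first root to the last during $[0,t_*]$ is at most

$$(t_*+1)\,e^{d}\cdot4\cdot8^{1-d}=o(1).$$

Since $n/d\to\infty$, with probability $1-o(1)$ some node is in the first tree at time $0$, and some node is in the last tree at time $t_*$. A transmission from the former to the latter by time $t_*$ would contain a crossing from the first root to the last. Hence, with probability $1-o(1)$,

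$$F\ge t_*+1\ge d/\gamma\ge \tfrac14\,d\,2^{\sqrt h}.$$

Finally, $D\le3d$ and $\log N=\Theta(h)$. □
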